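\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}
\newcommand{\Mb}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title{Uniruled moduli of pointed curves in genus 13, 14, and 15}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli spaces $\Mb_{13,6}$, $\Mb_{14,4}$, and $\Mb_{15,3}$ are proven
to be uniruled using pencils on intersections of four quadrics.
\end{abstract}


\maketitle

\section{Canonical sections}
Let $\Mb_{g,n}$ be the moduli space of stable $n$-pointed complex curves
of genus $g\geq 4$. If $\Mb_{g,n}$ is uniruled, then so is $\Mb_{g,n-1}$,
since the general fiber of the forgetful map is not rational. We will
decide the question of uniruledness for
$$(g,n)=(13,5),\ (13,6),\ (14,4),\ (15,3).$$

Let $\VV$ be the stack of connected reduced projective curves of
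arithmetic genus $g$ with planar singularities and ample dualizing sheaf.
The deformation space of such a curve is smooth over the product of the
versal deformation spaces of its singularities. Hence $\VV$ is smooth, and
the curves which are not stable form a locus of codimension at least 2.
With $\pi$ the universal curve, let
$$\lambda=\det \pi_*\omega, \ \ \ \
\kappa=\det \pi_*\omega^{2}-\lambda .$$
Line bundles are written additively when convenient.

Let $X_n$ be the $n^{th}$ fiber power of the universal curve over $\VV$,
and let $\omega_i$ be the relative dualizing sheaf of the $i^{th}$ factor.
The stack $X_n$ is irreducible and Cohen-Macaulay. It is smooth away from
the codimension 2 locus where a marking is a singular point of the curve.
So $X_n$ is normal, and sections of line bundles extend across codimension
2. By \cite{HM}, the canonical class is
$$K=2\kappa-11\lambda+\omega_1+\cdots+\omega_n .$$

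The part of $X_n$ lying over the stable curves has a projective coarse
space, birational to $\Mb_{g,n}$, on which
$$B=\kappa+\omega_1+\cdots+\omega_n$$
is ample. A nonsingular projective variety which is not uniruled has
pseudo-effective canonical class \cite{BDPP}. We apply the result to a
resolution of the coarse space and pull back to $X_n$. If $\Mb_{g,n}$ is
{\em not} uniruled, we obtain for every rational $\epsilon>0$ an integer
$m>0$ and a section
\begin{equation}\label{sec}
0\neq s\in H^0\big(X_n,\, m(K+\epsilon B)\big).
\end{equation}
After replacing $s$ by the product of its translates under the symmetric
group, we may assume $s$ has the same order of vanishing along all the
diagonals $\Delta_{ij}$.

\section{Base points}\label{bp}
Let $L$ be a line bundle on $\VV$, and let $s$ be any nonzero section on
$X_n$ of
\begin{equation}\label{type}
L+a_1\omega_1+\cdots+a_n\omega_n .
\end{equation}
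Let $Z\subset X_n$ be a prime divisor which meets the general fiber of the
map forgetting the marking $p_k$ in $N>0$ distinct points. Let $z$ be the
order of $s$ along $Z$. Counting zeros on the fiber yields
\begin{equation}\label{order}
z\leq \frac{(2g-2)\,a_k}{N}\ .
\end{equation}

Wherever $p_k$ is a nonsingular point of the curve, $s$ can be
differentiated with respect to $p_k$. The derivatives of order less than
$z$ vanish on $Z$. The derivative of order $z$ is therefore a well-defined
section $\partial s$ of
$$L+a_1\omega_1+\cdots+a_n\omega_n+z\,\omega_k$$
on that part of $Z$. Since $Z$ is transverse to the general fiber,
$\partial s\neq 0$. When $N$ is large, the correction $z\,\omega_k$ is
small, so a curve which sweeps only $Z$ constrains $s$ almost as strongly
as a curve which sweeps $X_n$.

Our curves come from nonsingular complete intersections
$S\subset\PP^6$ of four quadrics. If $H$ is the hyperplane class, then
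$$K_S=H,\ \ \ H^2=16,\ \ \ \chi(\OO_S)=8,\ \ \ H^1(\OO_S)=0 .$$
For a nonsingular connected curve $C\subset S$ of genus $g$, we find
\begin{equation}\label{adj}
\OO_C(C)=\omega_C(-1),\ \ \ \ \dim |C|=h^0(\omega_C(-1)).
\end{equation}
Consider a pencil in $|C|$ which contains $C$, has $d=C^2$ distinct base
points, and has only reduced members. The members are connected, and their
dualizing sheaves are restrictions of the ample class $H+C$. Blowing up
the base points gives a morphism $\PP^1\rightarrow\VV$ of degrees
\begin{equation}\label{deg}
\lambda=g+7,\ \ \ \kappa=8g+8-d,\ \ \ 2\kappa-11\lambda=5g-2d-61 .
\end{equation}
Each exceptional curve is a section through nonsingular points of the
fibers, on which $\omega$ has degree 1.

We will also use the classical irreducibility of the space of pairs
$(C,A)$, where $A$ is a pencil of minimal degree on a general curve $C$.
The general such pencil is simply branched and has the full symmetric
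group as monodromy.

\section{Genus 13}
We show that the quadrics containing a general curve of genus 13, embedded
in $\PP^6$ by $\omega_C(-p_1-\cdots-p_6)$, cut out a nonsingular surface.
A single nodal example will suffice.

Consider the even lattice with basis $h,e,r$ and intersection matrix
$$\begin{pmatrix} 8&6&6\\ 6&0&7\\ 6&7&-2\end{pmatrix}.$$
For $x=\alpha h+\beta e+\gamma r$, we have $x\cdot h=2t$ with
$t=4\alpha+3\beta+3\gamma$, and
$$t^2-2x^2=5(\beta-\gamma)^2+4\beta^2+8\gamma^2 .$$
The signature is thus $(1,2)$. The right side is at least 9 unless
$\beta=\gamma=0$. If $x^2\geq -2$ and $|t|\leq 2$, the left side is at
most 8, and then $x=0$. Hence,
\begin{equation}\label{six}
x\neq 0,\ \ x^2\geq -2\ \ \Longrightarrow\ \ |x\cdot h|\geq 6 .
\end{equation}

Every even lattice of signature $(1,2)$ is the Picard lattice of a
projective $K3$ surface \cite{Mor}. Let $Y$ be such a surface for our
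lattice. No root is orthogonal to $h$, so we may assume $h$ is ample. By
\eqref{six}, every curve on $Y$ has degree at least 6. In particular,
every nonzero effective divisor of degree less than 12 is integral. Since
$h$ is primitive and there are no elliptic curves of degree at most 3, the
system $|h|$ embeds $Y$ in $\PP^5$ as a complete intersection of three
quadrics \cite{SD}.

The classes $r$, $e$, and $2h-r$ have squares $-2,0,6$ and degrees
$6,6,10$. By Riemann-Roch, all three are represented by integral curves.
So $r$ is the class of a nonsingular rational curve $\overline{R}$, and
$|e|$ is an elliptic pencil. By \cite{SD}, the system $|2h-r|$ is base
point free and $H^1(2h-r)=0$. The restriction
$$H^0(Y,2h)\rightarrow H^0(\overline{R},2h)$$
is therefore surjective.

Choose $0\neq u\in H^0(\overline{R},h)$, and let $b\in H^0(Y,2h)$ be
general among the sections restricting to $u^2$. By Bertini, the curve
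$b=0$ is nonsingular away from the zeros of $u$. It is nonsingular at the
zeros of $u$ as well, since the union of $\overline{R}$ with a general
member of $|2h-r|$ is nonsingular there. The double cover
$$S=\{w^2=b\}\rightarrow Y$$
is thus a nonsingular complete intersection of four quadrics in $\PP^6$.

The equation $w=u$ defines a lift $R\subset S$ of $\overline{R}$. Let
$C_0\subset S$ be the inverse image of a general member of $|e|$. Then
$C_0$ is nonsingular and connected of degree 12 and genus 7, with
$\omega_{C_0}=\OO_{C_0}(1)$, and meets $R$ transversely in 7 points. The
nodal curve
$$C'=C_0\cup R$$
has degree 18 and genus 13.

The classes $h-e$ and $2h-e-r$ have degrees 2 and 4, so neither is
effective. Therefore
\begin{eqnarray*}
H^0(S,H-C_0)&=&H^0(Y,h-e)\oplus H^0(Y,-e)\ =\ 0,\\
H^0(S,2H-C_0)&=&H^0(Y,2h-e)\oplus H^0(Y,h-e)\ =\ H^0(Y,2h-e).
\end{eqnarray*}
By the first line, $C_0\subset\PP^6$ is canonically embedded. By the
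second, a nonzero section of $2H-C_0$ vanishing on $R$ would make $2h-e-r$
effective. Hence the only quadrics containing $C'$ are those containing
$S$.

The kernel of $\OO_{C'}(j)\rightarrow\OO_{C_0}(j)$ is the line bundle of
degree $6j-7$ on $R\cong\PP^1$. Taking $j=1,2$, we see
$$H^i(\OO_{C'}(1))=H^i(\omega_{C_0}),\ \ \
h^1(\OO_{C'}(2))=0,\ \ \ h^0(\OO_{C'}(2))=24 .$$
Since $28-4=24$, the map
\begin{equation}\label{quad}
H^0(\OO_{\PP^6}(2))\rightarrow H^0(\OO_{C'}(2))
\end{equation}
is surjective. By the Euler sequence, $H^1(T_{\PP^6}|_{C'})$ is the
cokernel of the composition
$$H^1(\OO_{C'})\rightarrow H^1(\OO_{C_0})\rightarrow
H^0(\omega_{C_0})^*\otimes H^1(\omega_{C_0}).$$
The first map is surjective, and the second is an isomorphism by Serre
duality. So $H^1(T_{\PP^6}|_{C'})=0$, and a smoothing of $C'$ can be
carried out inside $\PP^6$.

Let $C\subset\PP^6$ be a nearby nonsingular curve. By the surjectivity of
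\eqref{quad} and the vanishing of $H^1(\OO_{C'}(2))$, the four quadrics
deform with the curve. Hence $C$ lies on exactly four independent
quadrics, and they cut out a nonsingular surface. Moreover,
$h^0(\OO_C(1))=7$. Riemann-Roch then gives
$$\OO_C(1)=\omega_C(-p_1-\cdots-p_6),\ \ \ \
h^0(\OO_C(p_1+\cdots+p_6))=1,$$
for some points $p_i\in C$. All of these properties are open on the
irreducible space of 6-tuples of points on nonsingular genus 13 curves.
They hold therefore for the general point
$[C,p_1,\ldots,p_6]\in \Mb_{13,6}$.

By \eqref{adj}, the general $C$ moves on its surface $S$ in a pencil with
base points $p_1,\ldots,p_6$. We obtain a rational map from $\PP^1$ to
$\Mb_{13,6}$ through the general point. The map is not constant:
otherwise, as $C$ has no automorphisms, $S$ would be birational to
$C\times\PP^1$, which is impossible since $K_S$ is ample.

\vspace{10pt}
\noindent{\bf Proposition 1.} {\em $\Mb_{13,n}$ is uniruled for $n\leq 6$.}
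\vspace{10pt}

The cases $n\leq 3$ are due to Benzo \cite{Ben}, who also takes base
points of pencils on canonical surfaces as markings. Agostini and Barros
\cite{AB} reached $n=4$ by smoothing pencils on normal crossings surfaces.

\section{Genus 15}
Let $A$ be a general pencil of degree 9 on a general curve $C$ of genus
15. We need two known results.
\begin{enumerate}
\item[(i)] The line bundle $\omega_C\otimes A^{-1}$ embeds $C$ in a
nonsingular complete intersection $S\subset\PP^6$ of four quadrics
\cite{BV}.
\item[(ii)] A general pencil in the net $|C|$ on $S$ consists of
irreducible curves with at worst nodes \cite[Sections 2--3]{FV}.
\end{enumerate}
By \eqref{adj}, the base loci of the pencils containing $C$ are the
divisors of $|A|$. Two of the nine base points can be chosen freely on
$C$, but three cannot.

Let $\widetilde{Z}$ be the space of tuples $(C,A,p_1,p_2,p_3)$, where $A$
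is simply branched and the $p_i$ are distinct points of an unramified
fiber. By the monodromy statement of Section \ref{bp}, $\widetilde{Z}$ is
irreducible. Its dimension is $44=\dim X_2$. Let $Z\subset X_3$ be the
closure of the image. We calculate the degree $N$ of $Z$ over $X_2$.

For general $C$, the divisors of degree 9 which move form a reduced
surface in the symmetric product \cite{Gie}. In the standard notation of
\cite[Chapter VII]{ACGH}, the class of the surface is
$\theta^7/7!-x\theta^6/6!$. The number of such divisors containing two
general points is
$$x^2\left(\frac{\theta^7}{7!}-\frac{x\theta^6}{6!}\right)
=\binom{15}{7}-\binom{15}{6}=1430 .$$
Each leaves 7 choices for $p_3$, so $\widetilde{Z}$ has degree $10010$
over $X_2$.

Next, we check that $\widetilde{Z}\rightarrow Z$ is birational. If not,
the general $(C,p_1,p_2,p_3)\in Z$ comes from two distinct pencils. Since
a simply branched cover admits no nontrivial factorization, the two
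pencils map $C$ birationally onto a curve of bidegree $(9,9)$ in
$\PP^1\times\PP^1$. The image has three branches through one point. As a
given image has only finitely many such points, we obtain a family of
integral curves of geometric genus 15 and of dimension $44+6=50$. But such
a family on $\PP^1\times\PP^1$ has dimension at most
$$-K_{\PP^1\times\PP^1}\cdot C+g-1=36+14=50,$$
and in case of equality the general member is nodal
\cite[Section 2]{Har}. The contradiction proves $N=10010$.

By (i) and (ii), a pencil with three marked base points defines a curve
$\Gamma\rightarrow Z$ through the general point of $Z$. By \eqref{deg},
$$\Gamma\cdot(2\kappa-11\lambda)=-4,\ \ \ \Gamma\cdot\kappa=119,\ \ \
\Gamma\cdot\omega_i=1 .$$
Suppose $\Mb_{15,3}$ is not uniruled, and let $s$ be the section
\eqref{sec}. The derivative $\partial s$ along $Z$ with respect to $p_3$
is regular and not identically zero on $\Gamma$. Its degree is
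nonnegative. Using \eqref{order} and dividing by $m$, we find
$$0\leq -4+119\epsilon+3(1+\epsilon)+\frac{28(1+\epsilon)}{10010}\ ,$$
which is false for small $\epsilon$.

\vspace{10pt}
\noindent{\bf Proposition 2.} {\em $\Mb_{15,n}$ is uniruled for $n\leq 3$.}
\vspace{10pt}

For $n\leq 2$, the pencils sweep the whole moduli space, and the result is
in \cite{Ben,BV}. For $n=3$, the argument above does not exhibit the
rational curves through the general point.

\section{Genus 14}
Let $D\subset\PP^6$ be a general nonspecial curve of genus 8 and degree
14. We use the following results of Verra \cite{Ver}.
\begin{enumerate}
\item[(i)] The ideal of $D$ is generated by 7 quadrics.
\item[(ii)] Five general quadrics containing $D$ link $D$ to a nonsingular
connected curve $C$ of genus 14 and degree 18.
\item[(iii)] The general pair $(C,A)$, with $A$ a pencil of degree 8 on a
curve of genus 14, arises in this way with $A=\omega_C(-1)$.
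\end{enumerate}
Let $P$ be the blow-up of $\PP^6$ along $D$, with exceptional divisor $E$.
The system $|2H-E|$ defines a morphism
$$\phi:P\rightarrow\PP^6 .$$
The linked curves are the inverse images $C_\Lambda$ of lines $\Lambda$.

Four general quadrics containing $D$ are everywhere independent as
sections of the globally generated rank 5 bundle $N_D^*(2)$. Together with
Bertini, we see that the inverse image of a general plane is a nonsingular
surface which maps isomorphically to a complete intersection
$S\subset\PP^6$. On $S$, we have $C=2H-D$ and, by adjunction,
$$D^2=0,\ \ \ H\cdot D=14,\ \ \ C\cdot D=28,\ \ \ C^2=8 .$$
So $\phi$ has degree 8, and $C_\Lambda\rightarrow\Lambda$ is the pencil
$A$.

We claim $\phi$ contracts no divisor. The classes $H$ and $D$ are
independent on $S$. By Bertini, a contracted prime divisor would therefore
cut out a nonzero reduced curve $F\subset S$, of class $\alpha H-\beta D$,
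with $C\cdot F=0$. Then $(\alpha,\beta)=(14k,9k)$ for an integer
$k\geq 1$, and
$$H\cdot F=98k,\ \ \ \ F^2=-392k^2 .$$
By adjunction, each component of $F$ satisfies
$F_i^2\geq -2-H\cdot F_i\geq -3H\cdot F_i$. Since $F$ is reduced,
$F^2\geq -294k$, a contradiction. Let $P^\circ\subset P$ be the inverse
image of the open set over which $\phi$ is finite. By the claim, the
complement of $P^\circ$ has codimension at least 2, and its image has
dimension at most 3.

Let $\GG$ be the Grassmannian of lines in the target $\PP^6$, with
Pl\"ucker class $\sigma$. The family
$$\mathcal{C}=\{(x,\Lambda)\in P^\circ\times\GG\ |\ \phi(x)\in\Lambda\}
\rightarrow\GG$$
is flat. It is the zero locus of a regular section of the rank 5
universal quotient bundle twisted by $2H-E$. Hence the relative dualizing
sheaf is
\begin{equation}\label{om}
\omega=(-7H+4E)+5(2H-E)+\sigma=3H-E+\sigma .
\end{equation}

Let $\GG^\circ\subset\GG$ be the open set of lines for which $C_\Lambda$
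is contained in $P^\circ$ and belongs to $\VV$. The surface $S$ is finite
over the general plane, and a general pencil of lines in the plane
contains no component of the branch curve. The corresponding pencil on $S$
thus has only reduced members, and lies in $\GG^\circ$. Since $\GG$ has
Picard rank 1, the complement of $\GG^\circ$ has codimension at least 2.
Every line bundle $L$ on $\VV$ therefore pulls back to a multiple
$\ell\sigma$ on $\GG^\circ$. By \eqref{deg},
\begin{equation}\label{gr}
2\kappa-11\lambda=-7\sigma,\ \ \ \ \kappa=112\sigma .
\end{equation}

Let $Z\subset X_4$ be the closure of the locus where $p_1$ and $p_2$ are
distinct points of a fiber of a simply branched pencil of degree 8. As
before, $Z$ is irreducible. A general curve of genus 14 has 429 pencils of
degree 8. Any two of them map the curve birationally into
$\PP^1\times\PP^1$, so their fibers through a general point $p_1$ have no
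other point in common. Thus $Z$ is a divisor, and for the map forgetting
$p_2$,
$$N=429\cdot 7=3003,\ \ \ \ \frac{2g-2}{N}=\frac{2}{231}\ .$$

Let $s$ be a nonzero section of \eqref{type} on $X_4$, of order $z$ along
$Z$ and of order at least $c$ along $\Delta_{34}$. We will prove
\begin{equation}\label{main}
2\ell+2a_1+\left(2+\frac{4}{231}\right)a_2+5a_3+5a_4\ \geq\ 2c .
\end{equation}
The fourth fiber power $\mathcal{C}^4$ is Cohen-Macaulay and flat over
$\GG$. The pull-back of $s$ over $\GG^\circ$ therefore extends to all of
$\mathcal{C}^4$. Wherever $x_3=x_4$ is a nonsingular point of the fiber,
the extension remains divisible by the $c^{th}$ power of a local equation
of the diagonal.

Let $W\subset\mathcal{C}^4$ be the locus where $x_1\neq x_2$ have the same
image $o$, with $o$ outside the branch locus of $\phi$. Then $W$ is
\'etale over the space of tuples $(\Lambda,o,x_3,x_4)$, so is reduced and
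flat over $\GG$. A dense open set of $W$ maps to $Z$, and $x_2$ is always
a nonsingular point of the fiber. Hence the derivative $\partial s$ of
order $z$ with respect to $x_2$ is a regular section on all of $W$. By
(iii), $\partial s$ does not vanish at a general point
$$(\Lambda,x_1,x_2,x_3,x_4)\in W$$
when $D$ is general.

At such a point, $(x_3,x_4)$ is a general pair of points of $\PP^6$. The
line $R$ joining them misses $D$ and lies in $P^\circ$. It maps under
$\phi$ isomorphically onto a conic: otherwise $R$ would doubly cover a
line, whereas a general line through $x_3$ contains no other point of the
finite reduced fiber of $\phi$ through $x_3$. The plane of the conic
contains $\Lambda$, and $o$ is a general point of $\Lambda$. Projection
from $o$ defines an involution $\iota$ of $R$ which exchanges $x_3$ and
$x_4$. Let $\Lambda_t$ be the line joining $o$ to $\phi(t)$. We obtain a
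complete curve
$$R\rightarrow W,\ \ \ \ t\mapsto(\Lambda_t,x_1,x_2,t,\iota(t))$$
through the chosen point. By \eqref{om}, the degrees on $R$ are
$$\sigma=2,\ \ \ \ \omega_1=\omega_2=2,\ \ \ \ \omega_3=\omega_4=5 .$$

The two fixed points of $\iota$ move with $o$, so $\phi$ is \'etale at
both. At each of them, $R$ meets the diagonal $x_3=x_4$, and $\partial s$
vanishes to order at least $c$. Therefore
$$2\ell+2a_1+2(a_2+z)+5a_3+5a_4\geq 2c,$$
and \eqref{main} follows from \eqref{order}.

Now suppose $\Mb_{14,4}$ is not uniruled. Let $s$ be the section
\eqref{sec}, and let $c$ be its common order along the diagonals. By
\eqref{gr},
$$\ell=m(-7+112\epsilon),\ \ \ \ a_1=\cdots=a_4=a=m(1+\epsilon).$$
Inequality \eqref{main} yields
\begin{equation}\label{up}
\frac{c}{m}\leq\frac{2}{231}+O(\epsilon).
\end{equation}

On the other hand, the derivative of $s$ of order $c$ with respect to
$p_4$ along $\Delta_{14}\cong X_3$ is a nonzero section of
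$$L+(2a+c)\,\omega_1+a\,\omega_2+a\,\omega_3 .$$
It is defined away from codimension 2, so extends to $X_3$. We pull it
back to $X_4$ and apply \eqref{main} again, with no vanishing required
along $\Delta_{34}$. The result is
$$2\ell+2(2a+c)+\left(2+\frac{4}{231}\right)a+5a\geq 0,$$
or
\begin{equation}\label{low}
\frac{c}{m}\geq\frac{3}{2}-\frac{2}{231}-O(\epsilon).
\end{equation}
The implied constants are absolute. For small $\epsilon$, the bounds
\eqref{up} and \eqref{low} are incompatible.

\vspace{10pt}
\noindent{\bf Proposition 3.} {\em $\Mb_{14,n}$ is uniruled for $n\leq 4$.}
\vspace{10pt}

Verra \cite{Ver} proved that $\Mb_{14}$ is unirational, and uniruledness
for $n\leq 3$ is due to Agostini and Barros \cite{AB}. For $n=4$, the
canonical class has degree exactly 0 on $R$. The contradiction comes from
the symmetry of the markings: vanishing which is forced along
$\Delta_{14}$ is detected by $R$ along $\Delta_{34}$.

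\section{Other cases}
The table compares Propositions 1--3 with the best earlier ranges of which
we are aware. The last column is taken from \cite{Far,FJP,Log}.

\vspace{8pt}
\begin{center}
\begin{tabular}{c|c|c|c}
$g$ & uniruled by \cite{AB,Ben} & uniruled here & general type\\ \hline
13 & $n\leq 4$ & $n\leq 6$ & $n\geq 9$\\
14 & $n\leq 3$ & $n\leq 4$ & $n\geq 10$\\
15 & $n\leq 2$ & $n\leq 3$ & $n\geq 10$
\end{tabular}
\end{center}
\vspace{8pt}

The values of $n$ between the last two columns are not decided by our
arguments. In genus 13, the pencil has no seventh base point. In genus 15,
marking a fourth base point raises the degree of the canonical class to 0.

\section{Acknowledgments}
Intersections of four quadrics entered the subject through the work of
Verra \cite{Ver} and Bruno and Verra \cite{BV}. Two of the techniques used
above appear in the study of $\Mb_{16}$ by Farkas and Verra \cite{FV}:
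testing the canonical class on curves which sweep only a divisor, and
specializing the surface to a double cover of a $K3$ surface on which a
rational curve splits. The use of pencils in a boundary divisor to force
vanishing along that divisor goes back at least to Farkas and Popa
\cite{FP}.

\end{document}
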